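\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\x}{\times}
\newcommand{\bd}{\partial}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Geography of K-contact and Sasakian $5$-manifolds]{The geography of K-contact and Sasakian Smale-Barden manifolds}
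\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to seven copies of $S^2\times S^3$, which simply connected compact $5$-manifolds (Smale-Barden
manifolds) admit a K-contact structure. We also prove an inequality for the homology of the Sasakian ones. It shows that
the corresponding statement for Sasakian structures fails for every constant, and it gives large families in which almost
every manifold is K-contact but not Sasakian.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic task for any geometric structure is to list the manifolds which carry it. For symplectic and K\"ahler structures on
simply connected $4$-manifolds such a list is out of reach, because the smooth manifolds themselves are not classified. The
situation is better for their odd-dimensional counterparts, the K-contact and Sasakian structures. Simply connected compact
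$5$-manifolds, known as \emph{Smale-Barden manifolds}, are classified \cite{B,S} by the group
\begin{equation}\label{eqn:H2}
 H_2(M,\ZZ)=\ZZ^k\oplus\Big(\bigoplus_{p,i}\ZZ_{p^i}^{c(p^i)}\Big)
\end{equation}
and the Barden invariant $i(M)$, which records the second Stiefel-Whitney class. This leads to the question which
underlies Chapter 10 of the book of Boyer and Galicki \cite{BG} (see also \cite{MR,MT}).

\begin{quote}
Geography problem: \emph{Which Smale-Barden manifolds are K-contact, and which are Sasakian?}
\end{quote}

Geiges \cite{Ge} proved that $M$ has a contact structure if and only if $i(M)\in\{0,\infty\}$. A K-contact manifold also
has a circle action without fixed points, and Koll\'ar \cite{K} found the manifolds with such an action. Write
$$
 t(p)=\#\{i \mid c(p^i)>0\},\qquad \bt=\bt(M)=\max_p t(p).
$$
The two results combine into a necessary condition for $M$ to be K-contact, called \emph{condition G-K}
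\cite[Corollary 10.2.11]{BG}: we must have $i(M)\in\{0,\infty\}$ and $k\geq \bt-1$, and also $k\geq t(2)$ if $i(M)=\infty$.
Question 10.2.1 in \cite{BG} asks whether this condition is sufficient for a Sasakian structure.

The known answers lie at the two ends of the range $0\leq\bt\leq k+1$. At one end, Mu\~noz and Tralle \cite{MT} proved that
$M$ is Sasakian if $i(M)\in\{0,\infty\}$, $\bt\leq 1$ and $k\geq 1$. At the other end $\bt=k+1$, Koll\'ar \cite{K} found
rational homology spheres which satisfy G-K and are not Sasakian. After the results of \cite{MRT,CMRV} on semi-regular
structures, Mu\~noz \cite{Mu2} constructed a Smale-Barden manifold which is K-contact and not Sasakian, solving
\cite[Open Problem 10.2.1]{BG}. Mu\~noz and Rojo \cite{MR} made this example effective and extended it to a family. All the
manifolds in \cite{Mu2,MR} have $k=2$, $\bt=3$, and torsion of a special form at a very large number of primes. As far as
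we know, there was no general existence theorem for $\bt\geq 2$.

Our first result solves the geography problem for K-contact structures up to an additive constant.

\begin{theorem}\label{thm:A}
Every Smale-Barden manifold $M$ with $i(M)\in\{0,\infty\}$ and
$$
 b_2(M)\geq \bt(M)+6
$$
admits a K-contact structure, which can be taken to be semi-regular. In particular, if $M$ satisfies condition G-K, then
$M\#7(S^2\x S^3)$ is K-contact.
\end{theorem}

There is no restriction on the primes, on their number, or on the size of the $c(p^i)$. Since $M$ is not K-contact when
$b_2(M)\leq\bt(M)-2$, for each torsion group at most seven values of $b_2$ are left undecided.

Our second result is an obstruction to Sasakian structures which applies far from the extremal case $\bt=k+1$. For a prime
$p$ put
$$
 \delta(p)=\min_{c>0}\,\#\{i\mid c(p^i)\neq 0,c\},\qquad r_p=\dim H_2(M,\ZZ_p)=k+\sum_i c(p^i).
$$
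So $\delta(p)$ measures how far the non-zero numbers $c(p^i)$ are from being all equal.

\begin{theorem}\label{thm:B}
If a Smale-Barden manifold $M$ admits a Sasakian structure, then for every prime $p$,
$$
 \delta(p)\leq 17\,\big(b_2(M)+1-t(p)\big)+2000\,r_p^{3/4}.
$$
\end{theorem}

When the torsion is a $p$-group and the $c(p^i)$ are bounded, the first term has the correct order of magnitude
(Proposition \ref{prop:converse}). The two theorems show that K-contact non-Sasakian manifolds are abundant, and that one
prime is enough to produce them.

\begin{corollary}\label{cor:generic}
Fix a prime $p$, and consider Smale-Barden manifolds with $i(M)\in\{0,\infty\}$.
\begin{enumerate}
\item If $n\geq 10^{17}$ and $2n+6\leq k\leq 2n+n/50$, then the manifolds with
$$
 H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_{i=1}^n\big(\ZZ_{p^{2i-1}}^2\oplus\ZZ_{p^{2i}}^4\big)
$$
are K-contact but not Sasakian.
\item Fix $G\geq 19$. Among the manifolds with $b_2=k$, torsion annihilated by $p^k$, and all $c(p^i)\leq 2G$, the
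proportion which are K-contact but not Sasakian tends to $1$ as $k\to\infty$.
\end{enumerate}
\end{corollary}

With several primes the difference becomes larger. No condition of the form $b_2\geq\lambda\,\bt+\lambda'$ guarantees a
Sasakian structure.

\begin{theorem}\label{thm:C}
Let $\lambda\geq 2$ be an integer. For every large enough even number $t$ there is a finite abelian group $T$, with
$\bt=t$, such that for all $k$ with
$$
 t+6\leq k<\lambda t,
$$
both the spin and the non-spin Smale-Barden manifold with $H_2(M,\ZZ)=\ZZ^k\oplus T$ are K-contact but not Sasakian.
\end{theorem}

We now explain the ideas of the proofs. By the work of Koll\'ar, Theorem \ref{thm:A} asks for a symplectic $4$-manifold
with $b_2=\bt+7$ which contains, for each of arbitrarily many primes, $\bt$ disjoint symplectic surfaces of prescribed
genera. Thus we may spend one homology class for each surface of one prime, and nothing for the genera or for the other
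primes. We start in $T^4=T^2\x T^2$ with translates of the graphs of Jordan blocks
$\left(\begin{smallmatrix}2j&a\\0&2j\end{smallmatrix}\right)$. Graphs with different eigenvalues intersect positively, and
those with the same eigenvalue can be placed disjointly, whatever the entries $a$ are. So the eigenvalue can label the
prime. A single surgery, along a torus which meets each graph in $a$ points, turns all the graphs at once into surfaces of
genus $a+1$. We then kill the fundamental group with a manifold of Baldridge and Kirk \cite{BK}, and make the surfaces
independent in homology by blowing up points shared by all the primes. Symplectic surfaces which wind several times around a
surface of square zero were used, for a different purpose, in \cite{FS,PPV}.

For Theorem \ref{thm:B} we have to study many disjoint curves of positive genus on a singular projective surface. Disjoint
divisors lie in the fibers of a fibration if their number exceeds the Picard number by enough (see \cite{BPS}, which follows
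work of Totaro and Pereira). Our curves are linearly independent, so this does not apply. We show instead that, if the
geometric genus of the surface is small, most of the curves become smooth fibers on a suitable birational model, and
therefore have the same genus. As in \cite{K,Mu2}, the starting point is the orbifold Bogomolov-Miyaoka-Yau inequality, and
we take from \cite{Mu2} the use of the effective divisors $K+D$. We apply the inequality to bound the volume of $K+D$, and we
need no bound on the singular points. Then we pass to the minimal model of $K+\alpha D$ for a suitable $\alpha$, where most of
the curves have small degree for a nef divisor of large square. Boundaries with a variable coefficient, and the Hodge
index theorem for curves of small degree, are used in related counting problems by Miyaoka \cite{Mi1,Mi2}.

\section{Basic notions}\label{sec:basic}

\subsection{Smale-Barden manifolds}
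The decomposition (\ref{eqn:H2}) can be chosen so that $w_2:H_2(M,\ZZ)\to\ZZ_2$ is non-zero on at most one cyclic summand.
One sets $i(M)=0$ if $w_2=0$, $i(M)=j$ if this summand is $\ZZ_{2^j}$, and $i(M)=\infty$ if it is $\ZZ$. By \cite{B,S}, the
group $H_2(M,\ZZ)$ and $i(M)$ determine $M$ up to diffeomorphism. If $i(M)\in\{0,\infty\}$, then all $c(p^i)$ are even, and
all even values occur (with $k\geq 1$ if $i(M)=\infty$).

\subsection{Sasakian and K-contact manifolds}
A \emph{K-contact structure} consists of a contact form $\eta$ and a complex structure on $\ker\eta$, compatible with
$d\eta$ and invariant under the Reeb flow. It is \emph{Sasakian} if the induced almost complex structure on the cone
$M\x\RR_+$ is integrable. A compact manifold with a structure of either kind has one whose Reeb flow is a circle action.
Then $M$ is a Seifert bundle over a cyclic orbifold, which is symplectic in the first case and projective in the second.
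Conversely, a Seifert bundle with smooth total space whose Chern class is represented by an orbifold symplectic (K\"ahler)
form is K-contact (Sasakian). See \cite[Chapter 7]{BG} and \cite[Theorems 19 and 21]{MRT}.

In dimension $5$, the orbifold is given by a space $X$ with isolated cyclic quotient singularities, together with
\emph{isotropy surfaces} $D_\nu\subset X$ of multiplicities $m_\nu$. The structure is \emph{semi-regular} if $X$ is smooth.
Let $X^o$ be the smooth locus. The group $\pi_1^{\orb}(X)$ is the quotient of $\pi_1(X^o-\bigcup D_\nu)$ by the $m_\nu$-th
powers of the meridians of the $D_\nu$. Surfaces of multiplicity $1$ can be added or removed without changing anything. There
is an exact sequence \cite[Theorem 4.3.18]{BG}
\begin{equation}\label{eqn:pi1}
 \ZZ\to\pi_1(M)\to\pi_1^{\orb}(X)\to 1.
\end{equation}

\subsection{Topology of a Seifert bundle}
For the obstructions we use the following description, from \cite{K} and \cite[Theorem 36]{Mu1}. The assertion about $X^o$
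follows from (\ref{eqn:pi1}).

\begin{proposition}\label{prop:quotient}
Let $M$ be a Sasakian Smale-Barden manifold with $b_2(M)=k$. There are a projective surface $X$ with cyclic quotient
singularities, smooth curves $D_\nu\subset X$ of genus $g_\nu$, and integers $m_\nu>1$, such that:
\begin{enumerate}
\item $X^o$ is simply connected and $b_2(X)=k+1$.
\item Near a point of $D_\nu$, the pair $(X,D_\nu)$ is the quotient of $(\CC^2,\{z_1=0\})$ by a diagonal cyclic group acting
freely away from the origin.
\item If $\nu\neq\nu'$ and $\gcd(m_\nu,m_{\nu'})>1$, then $D_\nu\cap D_{\nu'}=\emptyset$.
\item $H^2(X,\ZZ)\to\bigoplus_\nu H^2(D_\nu,\ZZ_{m_\nu})$ is surjective.
\item $H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_\nu\ZZ_{m_\nu}^{2g_\nu}$.
\end{enumerate}
\end{proposition}

For the constructions, $X$ will be a simply connected compact symplectic $4$-manifold. By a \emph{configuration} we mean
finitely many connected symplectic surfaces $D_\nu\subset X$, of genus $g_\nu$, which meet transversally and positively
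and have no triple points, together with integers $m_\nu$ which are coprime for intersecting surfaces. A configuration defines a
symplectic orbifold \cite[Lemma 6 and Proposition 7]{MRT}. Put $\mu=\lcm(m_\nu)$. The next statement is due to Koll\'ar
\cite{K}, except for the description of the kernel, which is in \cite[Section 2]{MT}. See also
\cite[Proposition 14 and Theorem 16]{MRT}.

\begin{proposition}\label{prop:seifert}
Given a configuration and $B\in H^2(X,\ZZ)$, there is a Seifert bundle $\pi:M\to X$ with smooth total space, isotropy
$(D_\nu,m_\nu)$, and Chern class $c_1(M/X)=B+\sum[D_\nu]/m_\nu$. Suppose that
$H^2(X,\ZZ)\to\bigoplus H^2(D_\nu,\ZZ_{m_\nu})$ is surjective and that $\mu\,c_1(M/X)$ is primitive. Then $H_1(M,\ZZ)=0$,
\begin{equation}\label{eqn:H2M}
 H_2(M,\ZZ)=\ZZ^{b_2(X)-1}\oplus\bigoplus_\nu\ZZ_{m_\nu}^{2g_\nu},
\end{equation}
and $w_2(M)=\pi^*\big(w_2(X)+B+\sum[D_\nu]\big)$. The kernel of $\pi^*$ on $H^2(X,\ZZ_2)$ is spanned by $B+\sum[D_\nu]$ if
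$\mu$ is odd, and by the classes $[D_\nu]$ with $m_\nu$ even if $\mu$ is even.
\end{proposition}

We choose the Chern class once and for all. Similar choices are made in \cite{MRT,MT}.

\begin{lemma}\label{lem:realize}
Take a configuration with $\pi_1^{\orb}(X)=1$, and suppose that $w_2(X)\neq 0$. Let $\Lambda=H^2(X,\ZZ)$. Assume that
$\rk\Lambda\geq 2$, and that fewer than $\rk\Lambda$ of the $m_\nu$ are even. Then the two Smale-Barden manifolds with
homology (\ref{eqn:H2M}) and $i(M)=0,\infty$ admit semi-regular K-contact structures.

If $X$ is a projective surface, the $D_\nu$ are complex curves, and the assumptions hold for the N\'eron-Severi lattice
$\Lambda$, then both manifolds are Sasakian.
\end{lemma}

\begin{proof}
The abelianization of $\pi_1^{\orb}(X)$ is the cokernel of $H^2(X,\ZZ)\to\bigoplus H^2(D_\nu,\ZZ_{m_\nu})$, so this map is
surjective. Hence, for each prime $p$, the classes $[D_\nu]$ with $p\mid m_\nu$ are independent modulo $p$. It follows that,
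for any $B\in\Lambda$, the class
$$
 x=\mu B+\sum\frac{\mu}{m_\nu}[D_\nu]
$$
is not divisible by any prime factor of $\mu$.

In both cases $\Lambda/2\Lambda$ is a subspace of $H^2(X,\ZZ_2)$ which contains $w_2(X)$ and the $[D_\nu]$. By choosing $B$,
we can give $b=B+\sum[D_\nu]$ any value in $\Lambda/2\Lambda$. To get a spin manifold we take $b=w_2(X)$. To get a non-spin
one, we take $b\neq 0,w_2(X)$ if $\mu$ is odd. If $\mu$ is even, we take $b+w_2(X)$ outside the span of the $[D_\nu]$ with
$m_\nu$ even. When $\mu$ is odd we have $x\equiv b\not\equiv 0\pmod 2$. So in all cases no prime factor of $2\mu$ divides $x$.

There is a non-empty open cone in $\Lambda\otimes\RR$ whose rational classes are represented by orbifold symplectic forms
(in the projective case, by orbifold K\"ahler forms; take the ample cone). Choose a primitive $v\in\Lambda$ in this cone, not
proportional to $x$. Changing $B$ to $B+2nv$ preserves $b$ and changes $x$ to $x_n=x+2\mu nv$, which lies in the cone for
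$n\gg0$. A prime dividing $x_n$ divides $x_n\wedge v=x\wedge v\neq 0$ and does not divide $2\mu$. Each of these finitely
many primes divides $x_n$ for at most one residue class of $n$. By the Chinese remainder theorem, $x_n$ is primitive for
some large $n$.

The corresponding Seifert bundle $M$ is K-contact (Sasakian), and has $H_1(M,\ZZ)=0$ by Proposition \ref{prop:seifert}. By
(\ref{eqn:pi1}) its fundamental group is cyclic, hence trivial. It is spin or not according to our choice of $b$, and
$i(M)\in\{0,\infty\}$ because it is a contact manifold.
\end{proof}

\subsection{Symplectic constructions}
Let $F\subset Y$ and $F'\subset W$ be symplectic surfaces of square zero, with the same genus $g$ and the same area, in two
symplectic $4$-manifolds. The Gompf sum \cite{Go} is obtained by removing small tubular neighbourhoods of $F,F'$ and gluing
the boundaries. It has a symplectic form which agrees with the given ones away from the surfaces. Its Euler characteristic
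is $e(Y)+e(W)+4g-4$, and its signature is the sum of the signatures. We shall use the following summand.

\begin{proposition}[{\cite[Theorem 13]{BK}, \cite[Corollary 8]{ABBKP}}]\label{prop:W}
There is a compact symplectic $4$-manifold $W$, with Euler characteristic $6$ and signature $-2$, containing a symplectic
surface $F'$ of genus $2$ and square zero whose complement is simply connected.
\end{proposition}

\section{Construction of K-contact Smale-Barden manifolds}\label{sec:construction}

Fix integers $t,N\geq 1$, distinct primes $p_1,\ldots,p_N$, and for $1\leq i\leq t$, $1\leq j\leq N$, an integer
$g_{ij}\geq 1$ and a power $m_{ij}\geq 1$ of $p_j$. We shall construct a simply connected symplectic $4$-manifold with
$b_2=t+7$, and in it a configuration of surfaces of genus $g_{ij}$ and multiplicity $m_{ij}$ with trivial orbifold
fundamental group.

Let $T^4=\CC^2/\ZZ[\sqrt{-1}]^2$, with coordinates $z=x_1+\ii y_1$ and $w=x_2+\ii y_2$. We write $T^4=T_x\x T_y$, where
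$T_x$ and $T_y$ are the tori with coordinates $(x_1,x_2)$ and $(y_1,y_2)$. We orient them by $dx_1\wedge dx_2$ and
$dy_2\wedge dy_1$, so that the product orientation is the complex one. Let $\omega_0$ be the standard K\"ahler form, and put
\begin{align*}
 \omega&=\omega_0+\mathrm{Re}(dz\wedge dw)\\
 &=dx_1\wedge dy_1+dx_2\wedge dy_2+dx_1\wedge dx_2+dy_2\wedge dy_1 .
\end{align*}
This closed form tames the complex structure, so it is symplectic and induces the complex orientation.

Put $h=\frac1{2(t+1)}$ and $c_i=2ih$, and fix $0<\epsilon<h/(3N)$. Choose a smooth map $\beta:\RR/\ZZ\to\RR/\ZZ$ of degree
one with $\beta'\geq 0$ and $\beta=0$ on $[-\epsilon,\epsilon]$. With $a_{ij}=g_{ij}-1$, define the tori
\begin{equation}\label{eqn:L}
 L_{ij}=\big\{\,x_2=2j\,x_1+a_{ij}\,\beta(y_1),\quad y_2=2j\,y_1+c_i\,\big\}\subset T^4 .
\end{equation}
They are graphs over the $z$-torus, and we orient them by $dx_1\wedge dy_1$. Consider the points $P_i=(0,\ii c_i)$ and
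$P_i'=(\frac12,\ii c_i)$, the bidisc
$$
 B_i=\{|z|\leq\epsilon,\ |w-\ii c_i|\leq 3N\epsilon\}
$$
centered at $P_i$, and its translate $B_i'$ centered at $P_i'$.

\begin{lemma}\label{lem:tori}
The tori $L_{ij}$ are symplectic, and have the following properties.
\begin{enumerate}
\item Distinct tori with the same $j$ are disjoint. Tori with different $j$ intersect transversally and positively.
\item The projection $L_{ij}\to T_x$ has degree $a_{ij}$ and non-negative Jacobian.
\item In the region $|y_1|\leq\epsilon$, the torus $L_{ij}$ satisfies $|y_2-c_i|\leq 2N\epsilon<h$. In particular, it is
disjoint from $T_x\x\{0\}$.
\item The only tori which meet $B_i$ or $B_i'$ are $L_{i1},\ldots,L_{iN}$. In each of these two bidiscs, $L_{ij}$ is the
complex line of slope $2j$ through the center.
\end{enumerate}
\end{lemma}

\begin{proof}
On $L_{ij}$ we have $dx_1\wedge dx_2=a_{ij}\beta'\,dx_1\wedge dy_1$ and $\omega=(1+4j^2+a_{ij}\beta')\,dx_1\wedge dy_1$. This
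gives (2) and shows that $L_{ij}$ is symplectic. For fixed $j$, the function $y_2-2jy_1\in\RR/\ZZ$ takes different constant
values on the different $L_{ij}$. For $j\neq j'$, the difference of the two maps whose graphs are $L_{ij}$ and $L_{i'j'}$ has
triangular differential, with determinant $4(j-j')^2>0$. This proves (1). The last two items are read from (\ref{eqn:L}),
noting that $2j\cdot\frac12$ is an integer.
\end{proof}

Next we raise the genus of all the tori simultaneously. Choose a point $x^0\in T_x$, with first coordinate in
$(\frac58,\frac78)$, which is a regular value of all the projections $L_{ij}\to T_x$ and is not the image of an intersection
point of two tori. Over a small disc $U\subset\{\frac58<x_1<\frac78\}$ around $x^0$ the tori are disjoint. By Lemma
\ref{lem:tori}(2), the part of $L_{ij}$ over $U$ consists of exactly $a_{ij}$ graphs of maps $U\to T_y$, each oriented by its
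projection to $U$.

Let $\Sigma$ be the surface of genus $2$ obtained by adding a handle to $T_x$ inside $U$. Take a smooth map
$\kappa:\Sigma\to T_x$ which collapses a compact one-holed torus $\Sigma_0$ to $x^0$, restricts to a diffeomorphism
$\Sigma-\Sigma_0\to T_x-\{x^0\}$, and is the identity outside $U$. Let $\theta\geq 0$ be a $2$-form on $\Sigma$, supported in
$\kappa^{-1}(U)$ and positive on $\Sigma_0$. On $\Sigma\x T_y$ put
$$
 \hat\kappa=\kappa\x\mathrm{id},\qquad \Omega=\hat\kappa^*\omega+\theta,\qquad
 \hat L_{ij}=\hat\kappa^{-1}(L_{ij}),\qquad F=\Sigma\x\{0\}.
$$

\begin{lemma}\label{lem:genus}
The form $\Omega$ is symplectic. Each $\hat L_{ij}$ is a connected symplectic surface of genus $g_{ij}$, and these surfaces
satisfy Lemma \ref{lem:tori}(1). The surface $F$ is symplectic and disjoint from all of them.
\end{lemma}

\begin{proof}
We have $\Omega^2=\hat\kappa^*\omega^2+2\,\theta\wedge dy_2\wedge dy_1$. Both terms are non-negative, the first is positive
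over $\Sigma-\Sigma_0$, and the second is positive over $\Sigma_0$.

A sheet of $L_{ij}$ over $U$ is the graph of some $\psi:U\to T_y$, and $\omega$ induces on it a positive area form $\tau$ of
$U$. Its preimage is the graph of $\psi\circ\kappa$ over the one-holed torus $\kappa^{-1}(U)$. This is a smooth surface, on
which $\Omega$ restricts to $\kappa^*\tau+\theta>0$. So $\hat L_{ij}$ is symplectic, and it is obtained from a torus by
adding $a_{ij}$ handles. Nothing has changed near the intersection points. The same computation shows that $F$ is
symplectic, and it misses the $\hat L_{ij}$ by Lemma \ref{lem:tori}(3).
\end{proof}

Over $\Sigma_0$ the form $\Omega=\theta+dy_2\wedge dy_1$ is a product, and $F\cup\bigcup\hat L_{ij}$ equals $\Sigma_0\x Z$
for a finite set $Z\subset T_y$. Take a smooth map $f:\RR/\ZZ\to\RR/\ZZ$ of degree one which vanishes near all the
coordinates of the points of $Z$. Composing the shears $(y_1,y_2)\mapsto(y_1+f(y_2),y_2)$ and
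$(y_1,y_2)\mapsto(y_1,y_2+f(y_1))$, we get an area preserving diffeomorphism $\phi$ of $T_y$. It is the identity near $Z$,
and it acts on $\pi_1(T_y)=\ZZ^2$ by
$$
 \phi_*=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
$$
Choose a non-separating circle $\ell$ in the interior of $\Sigma_0$, cut $\Sigma\x T_y$ along $\ell\x T_y$, and reglue by
$\mathrm{id}\x\phi$. The result is a symplectic manifold $Y$, which is a torus bundle over $\Sigma$. It still contains the
surfaces $\hat L_{ij}$, and $F$ is a section of square zero. After rescaling the symplectic form of the manifold $W$ of
Proposition \ref{prop:W}, we form the Gompf sum
$$
 X_0=Y\#_{F=F'}W,
$$
using a neighbourhood $\nu(F)$ disjoint from the $\hat L_{ij}$ and from the bidiscs.

\begin{lemma}\label{lem:X0}
$X_0$ is simply connected, $b_2(X_0)=8$ and $w_2(X_0)\neq 0$.
\end{lemma}

\begin{proof}
As $W-F'$ is simply connected, $\pi_1(X_0)$ is the quotient of $\pi_1(Y-\nu(F))$ by the normal closure of the image of
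$\pi_1(\bd\nu(F))$. This is the quotient of $\pi_1(Y)=\ZZ^2\rtimes\pi_1(F)$ by the normal closure of $\pi_1(F)$, namely
$\ZZ^2/(\phi_*-1)\ZZ^2$. It is trivial because $\det(\phi_*-1)=-1$.

We have $e(X_0)=0+6+4=10$, so $b_2(X_0)=8$. Cutting and regluing preserves the signature, so $Y$ has signature $0$ and
$X_0$ has signature $-2$. Hence its intersection form is odd.
\end{proof}

The region $\{-\frac18<x_1<\frac58\}$ of $T^4$, minus a thin neighbourhood of $T_x\x\{0\}$, is contained unchanged in
$X_0$. We keep its coordinates, and we make three more modifications.

\begin{enumerate}
\item[(a)] We take the complex blow-up at $P_1,\ldots,P_{t-1}$, and the proper transforms of the surfaces. On the blow-up of
a small ball, we replace $\omega_0$ by a K\"ahler form which agrees with it near the boundary, and add the pull-back of
$\mathrm{Re}(dz\wedge dw)$. This form tames the complex structure. So it is symplectic, and so are the proper transforms.
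\item[(b)] In each $B_i'$, with coordinates $(z',w')$ centered at $P_i'$, we replace the line $w'=2jz'$ by
$w'=2jz'+\eta_j\,\chi(z')$. Here $\chi$ is a cut-off function with small support, equal to $1$ near $0$, and the
$\eta_j\in\CC$ are small and generic.
\item[(c)] At every other point where three or more surfaces meet, we perturb them in a small ball so that only double
points remain.
\end{enumerate}

Call $X$ the resulting symplectic manifold, and $D_{ij}\subset X$ the resulting surfaces. The perturbations are
$C^1$-small, so the $D_{ij}$ are symplectic and still satisfy Lemma \ref{lem:tori}(1). As $m_{ij}$ is a power of $p_j$, the
pairs $(D_{ij},m_{ij})$ form a configuration. Also $X$ is simply connected, $w_2(X)\neq0$, and $b_2(X)=t+7$.

\begin{theorem}\label{thm:pi1}
The group $\Gamma=\pi_1^{\orb}(X)$ is trivial.
\end{theorem}

\begin{proof}
Let $D=\bigcup D_{ij}$. Since $X$ is simply connected and each $D_{ij}$ is connected, it is enough to show that one meridian
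of each $D_{ij}$ is trivial in $\Gamma$.

First, $\pi_1(B_i'-D)$ is abelian. Indeed, for small $\eta_j$ all the crossings in (b) occur where $\chi=1$. So the surfaces
in $B_i'$ are isotopic, as a configuration, to the lines $w'=2jz'+\eta_j$. The complement of these lines in $B_i'$ is a
deformation retract of their complement in $\CC^2$. They are in general position and no two are parallel, so the fundamental
group is abelian by Zariski's theorem \cite{Z}.

For $0\leq i\leq t$, let $\gamma_i$ be the circle
$$
 \gamma_i=\{x_1=0,\ y_1=\epsilon,\ y_2=(2i+1)h\},
$$
parametrized by $x_2$. By Lemma \ref{lem:tori}(3), the region $\{|y_1|\leq\epsilon,\ |y_2|\leq h\}$ does not meet $D$. It
contains $\gamma_0$ and $\gamma_t$, because $(2t+1)h\equiv-h \pmod 1$. Moving $(y_1,y_2)$ towards the origin, we push these two
circles into $\bd\nu(F)$, and then we contract them in $W-F'$. Thus $\gamma_0$ and $\gamma_t$ are trivial in $\Gamma$.

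Now let $1\leq i\leq t$, and assume that $\gamma_{i-1}$ is trivial in $\Gamma$. We shall prove that the meridians of
$D_{i1},\ldots,D_{iN}$ and the circle $\gamma_i$ are trivial. By induction, this completes the proof. Consider
$$
 Q=\{0\leq x_1\leq\tfrac12,\ y_1=\epsilon,\ |y_2-c_i|\leq h\},
$$
which is the product of an interval and an annulus. It contains no intersection point of the tori, so we may assume that the
modifications (a)--(c) took place away from it. It meets $D$ in the $N$ disjoint arcs $x_2=2jx_1$, $y_2=c_i+2j\epsilon$.
Therefore $Q-D$ is a fiber bundle over $[0,\frac12]$, and the fiber is an annulus with $N$ punctures. Let $G$ be the image of
$\pi_1(Q-D)$ in $\Gamma$, for a base point in $Q-D$. We can compute $G$ from either end of $Q$.

At the end $x_1=\frac12$, all the punctures lie in the disc $\Delta'=B_i'\cap\{z=\frac12+\ii\epsilon\}$. The fundamental
group of this end is generated by $\pi_1(\Delta'-D)$ and by a loop around its lower boundary circle. This loop is freely
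homotopic to $\gamma_{i-1}$, so it is trivial in $\Gamma$. As $\Delta'\subset B_i'$, we conclude that $G$ is abelian.

At the end $x_1=0$, all the punctures lie in the disc $\Delta=B_i\cap\{z=\ii\epsilon\}$. They give meridians
$\mu_1,\ldots,\mu_N\in G$ of $D_{i1},\ldots,D_{iN}$, whose product is the class of $\bd\Delta$. We claim that this class is
trivial. If $i<t$, we slide $\bd\Delta$ to $z=0$, keeping $w$ fixed. There it bounds the proper transform of the disc
$B_i\cap\{z=0\}$, which is disjoint from $D$ because we have blown up $P_i$. If $i=t$, then $\bd\Delta$, $\gamma_{t-1}$ and
$\gamma_t$ bound a pair of pants in $Q-D$, and the last two circles are trivial. This proves the claim.

So the $\mu_j$ commute, their product is $1$, and the order of $\mu_j$ is a power of $p_j$. As the primes are distinct, all
$\mu_j=1$. The fundamental group of the end $x_1=0$ is generated by these meridians and $\gamma_{i-1}$. Hence $G=1$, and
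$\gamma_i$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Put $t=b_2(M)-6\geq\bt(M)$. If $H_2(M,\ZZ)$ has no torsion, we apply Lemma \ref{lem:realize} to a blow-up of $\CP^2$, with no
surfaces. Otherwise let $p_1,\ldots,p_N$ be the primes which divide the order of the torsion. All the $c(p^i)$ are even and
$t(p_j)\leq t$, so we can write
$$
 H_2(M,\ZZ)=\ZZ^{t+6}\oplus\bigoplus_{j=1}^N\bigoplus_{i=1}^t\ZZ_{m_{ij}}^{2g_{ij}},
$$
where $g_{ij}\geq 1$ and $m_{ij}\geq 1$ is a power of $p_j$. Take the configuration constructed above, and discard the
surfaces with $m_{ij}=1$. At most $t<b_2(X)$ multiplicities are even. By Theorem \ref{thm:pi1} and Lemma \ref{lem:realize},
$M$ has a semi-regular K-contact structure. The last assertion holds because G-K gives $b_2(M)+7\geq\bt(M)+6$.
\end{proof}

\section{Bounding the volume}\label{sec:volume}

We turn to Sasakian structures. For a divisor $L$ on a projective surface, let
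$\vol(L)=\limsup 2h^0(nL)/n^2$. On a smooth surface this extends to a continuous function of real divisor classes,
homogeneous of degree $2$. It does not decrease when we add an effective divisor, and $\vol(L)=L^2$ if $L$ is nef
\cite[Section 2.2]{La}. For the standard facts on surfaces used below, see \cite{BHPV}.

\begin{definition}
Let $S$ be a smooth simply connected projective surface. A \emph{family} on $S$ is a non-empty finite set
$\cD=\{D_1,\ldots,D_s\}$ of disjoint smooth irreducible curves of positive genus. Its \emph{volume} is
$\vol(K_S+D_1+\ldots+D_s)$.
\end{definition}

Let $M$ be a Sasakian Smale-Barden manifold, let $X$ be the surface of Proposition \ref{prop:quotient}, and let $S\to X$ be
its minimal resolution. It is simply connected because $X^o$ is. We write $p_g=h^0(K_S)$. For a prime $p$ with $t(p)\geq1$,
the proper transforms of the curves $D_\nu$ with $p\mid m_\nu$ and $g_\nu>0$ form a family $\cD_p$ on $S$. We divide $\cD_p$
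into \emph{blocks}, according to the exact power $p^i$ which divides $m_\nu$. By Proposition \ref{prop:quotient}(5), there are
$t(p)$ non-empty blocks, and the genera in the block of $p^i$ add up to $c(p^i)/2$. Note that a block may contain several
curves, so the homology of $M$ does not determine the genera.

\begin{proposition}\label{prop:volume}
Suppose that $t(p)\geq 2$, and let $s=\#\cD_p$. Then
\begin{equation}\label{eqn:pg}
 s+2p_g\leq k+1,
\end{equation}
and the family $\cD_p$ has volume at most $3r_p$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:quotient}(4), the curves $D_\nu$ with $p\mid m_\nu$ are independent in $H_2(X,\QQ)$. If the
resolution has $n$ exceptional curves, we get $s+n$ independent algebraic classes on $S$. As $b_2(S)=k+1+n$, we have
$s+n\leq h^{1,1}(S)=k+1+n-2p_g$. This is (\ref{eqn:pg}).

Let $D\subset X$ be the sum of the images of the curves of $\cD_p$, and let $g_1,\ldots,g_s$ be their genera. By Proposition
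\ref{prop:quotient}(2) and (3), the pair $(X,D)$ is purely log terminal. Pushing sections forward, the volume of $\cD_p$ is
at most $\vol(K_X+D)$, which we may assume to be positive. Run the minimal model program for $K_X+D$. The boundary of a purely
log terminal pair of this kind is a disjoint union of smooth curves \cite[Proposition 5.51]{KM}. By adjunction, $K+D$ has
degree at least $2g_i-2\geq 0$ on the $i$-th of them. Hence no component of the boundary is contracted, and the pair stays
purely log terminal at each step \cite[Corollary 3.43]{KM}. We end with a pair $(X',D')$ such that $K_{X'}+D'$ is nef, and its
square is $\vol(K_X+D)$. The surface $X'$ has quotient singularities, $b_2(X')\leq k+1$, and $D'$ is a disjoint union of smooth
curves of genera $g_1,\ldots,g_s$.

The orbifold Bogomolov-Miyaoka-Yau inequality \cite[Theorems 10.8 and 10.14]{Ast} says that a log canonical surface pair
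with reduced boundary and $K_{X'}+D'$ nef satisfies $(K_{X'}+D')^2\leq 3e_{\orb}(X'-D')$. Here $e_{\orb}$ is obtained from the
Euler characteristic by subtracting $1-1/|G_x|$ for each singular point $x$ with local group $G_x$. As $s\geq 2$,
$$
 e_{\orb}(X'-D')\leq e(X')-e(D')\leq k+3+\sum(2g_i-2)\leq k+\sum 2g_i=r_p . \qedhere
$$
\end{proof}

From now on we only deal with smooth surfaces. We have no bound on $b_2(S)$, so we shall replace $S$ by smaller models.

\begin{lemma}\label{lem:model}
Let $\{D_1,\ldots,D_s\}$ be a family on $S$ of volume at most $R$, and put $D=\sum D_i$. Then $K_S+\frac1sD$ is
$\QQ$-effective. Let $0\leq\alpha\leq 1$ be a real number such that $K_S+\alpha D$ is pseudo-effective. Then there is a
birational morphism $S\to Y$ to a smooth surface, taking each $D_i$ to a curve $A_i$, such that
$$
 H=K_Y+\alpha A,\qquad\text{where } A=\sum A_i,
$$
is nef and $H^2=\vol(K_S+\alpha D)$. Moreover:
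\begin{enumerate}
\item $(1-\alpha)\,H\cdot A\leq R$.
\item $(\alpha-\frac1s)\,H\cdot A\leq H^2$.
\item If $\alpha\leq\frac12$ and $A_i^2\leq 0$, then $-A_i^2\leq K_Y\cdot A_i\leq 2H\cdot A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^1(K_S)=0$, the restriction $H^0(K_S+D_i)\to H^0(K_{D_i})\neq 0$ is onto. So each $K_S+D_i$ is effective, as in
\cite{Mu2}, and $K_S+\frac1sD$ is their average.

A birational morphism to a smooth surface only contracts rational curves. So on any smooth model dominated by $S$, the $A_i$
are distinct curves of positive geometric genus, and adjunction gives
\begin{equation}\label{eqn:adj}
 K\cdot A_i+A_i^2\geq 2g(D_i)-2\geq 0 .
\end{equation}
Suppose that an irreducible curve $C$ on such a model has $(K+\alpha A)\cdot C<0$. As $K+\alpha A$ is pseudo-effective,
$C^2<0$. If $C=A_i$, then $(K+\alpha A)\cdot C\geq(K+A_i)\cdot A_i\geq 0$, which is absurd. Hence $A\cdot C\geq 0$ and
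$K\cdot C<0$, so $C$ is a $(-1)$-curve and we can contract it.

We first do this with coefficient $1$, until we reach a model $Y_1$ on which $P=K_{Y_1}+D^{(1)}$ is nef, where $D^{(1)}$ is
the image of $D$. The curves contracted so far were also negative for the coefficient $\alpha$. We continue with coefficient
$\alpha$ until we reach a model $\sigma:Y_1\to Y$ on which $H$ is nef. At each step, the divisor under consideration is the
pull-back of its image plus an effective exceptional divisor, so its volume is preserved. Thus $H^2=\vol(K_S+\alpha D)$ and
$P^2\leq R$, and $P-\sigma^*H$ is effective. As $P$ is nef,
$$
 R\geq P^2\geq P\cdot\sigma^*H=(K_Y+A)\cdot H=H^2+(1-\alpha)H\cdot A ,
$$
which gives (1). Item (2) is the inequality $H\cdot(K_Y+\frac1sA)\geq 0$. Finally, (\ref{eqn:adj}) gives
$-A_i^2\leq K_Y\cdot A_i$ and $H\cdot A_i\geq K_Y\cdot A_i+\alpha A_i^2\geq(1-\alpha)K_Y\cdot A_i$, which proves (3).
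\end{proof}

\section{Many curves of small degree}\label{sec:small}

In this section $Y$ is a smooth simply connected projective surface, with Picard number $\rho(Y)$. We fix a real number
$d\geq 1$ and a nef real divisor $H$ with
$$
 H^2\geq 20d^3 .
$$
We let $\cA$ be a finite set of irreducible curves of positive geometric genus, such that every $C\in\cA$ satisfies
\begin{equation}\label{eqn:small}
 H\cdot C\leq d,\qquad\text{and}\qquad K_Y\cdot C\leq 2d\ \text{ if } C^2\leq 0 .
\end{equation}
The curves may be singular, and they may intersect. The Hodge index theorem says that
\begin{equation}\label{eqn:hodge}
 x^2\leq \frac{(H\cdot x)^2}{20d^3}
\end{equation}
for every real divisor $x$. In particular $C^2<1$, and hence $C^2\leq 0$, for all $C\in\cA$.

\begin{lemma}\label{lem:negative}
At most $3\rho(Y)$ curves of $\cA$ have negative square.
\end{lemma}

\begin{proof}
Let $C_1,\ldots,C_n$ be these curves, and $m_i=-C_i^2$. By adjunction, $1\leq m_i\leq K_Y\cdot C_i\leq 2d$. Put
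$u_i=C_i/\sqrt{m_i}$ and $q_{ij}=u_i\cdot u_j$. Then $q_{ii}=-1$, and $q_{ij}\geq 0$ for $i\neq j$. Applying (\ref{eqn:hodge})
to $u_i+u_j$ we get $2q_{ij}-2\leq\frac15$, so $q_{ij}^2<2$. We claim that for every $i$,
\begin{equation}\label{eqn:star}
 \sum_{j\neq i}q_{ij}^2\leq 2 .
\end{equation}
If not, adding one index at a time, we find a set $J\not\ni i$ such that $\tau=\sum_{j\in J}q_{ij}^2$ satisfies
$2<\tau\leq 4$. The divisor $x=u_i+\sum_{j\in J}q_{ij}u_j$ has
$$
 x^2\geq-1+2\tau-\tau=\tau-1 .
$$
As $C_i\cdot C_j$ is an integer, we have
$$
 \frac{q_{ij}}{\sqrt{m_j}}=\frac{C_i\cdot C_j}{\sqrt{m_i}\,m_j}\leq\frac{(C_i\cdot C_j)^2}{\sqrt{m_i}\,m_j}=\sqrt{m_i}\,q_{ij}^2 .
$$
Therefore $0\leq H\cdot x\leq d(1+\sqrt{m_i}\,\tau)\leq d\sqrt{2d}\,(1+\tau)$. Now (\ref{eqn:hodge}) gives
$10(\tau-1)\leq(1+\tau)^2$. But $(1+\tau)^2\leq 9(\tau-1)$ for $2\leq\tau\leq 5$. This contradiction proves (\ref{eqn:star}).

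The symmetric matrix $q=(q_{ij})$ has $\tr q=-n$, and $\tr(q^2)\leq 3n$ by (\ref{eqn:star}). Its rank is at most $\rho(Y)$.
The Cauchy-Schwarz inequality for its non-zero eigenvalues gives $n^2\leq\rk(q)\tr(q^2)\leq 3n\rho(Y)$.
\end{proof}

\begin{proposition}\label{prop:count}
All but at most $3\rho(Y)+e(Y)+4d+2$ of the curves of $\cA$ have the same geometric genus.
\end{proposition}

\begin{proof}
Let $\cA_0\subset\cA$ consist of the curves of square zero. By Lemma \ref{lem:negative}, we may assume that
$\#\cA_0\geq 3$. For distinct $C,C'\in\cA_0$, (\ref{eqn:hodge}) gives $2C\cdot C'=(C+C')^2\leq\frac15$, so the curves are
disjoint. By the Hodge index theorem, their classes are proportional. Since $Y$ is simply connected, a multiple of $C$ is
linearly equivalent to a multiple of $C'$. The Stein factorization of the resulting pencil is a fibration $Y\to\CP^1$. Each
curve of $\cA_0$ lies in a fiber, and by Zariski's lemma it is the support of a whole fiber.

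There are at most two multiple fibers, because $\pi_1(Y)$ surjects onto the orbifold fundamental group of the base. So some
$C\in\cA_0$ is a reduced fiber, and the genus $g$ of a smooth fiber $F$ satisfies $2g-2=K_Y\cdot C\leq 2d$. Hence
$$
 \sum_{b\in\CP^1}\big(e(F_b)-e(F)\big)=e(Y)+4g-4\leq e(Y)+4d .
$$
All the terms are non-negative, and a reduced irreducible singular fiber contributes at least $1$. Thus all but at most
$e(Y)+4d+2$ curves of $\cA_0$ are smooth fibers.
\end{proof}

\section{Universal bounds for disjoint curves}\label{sec:universal}

The next result contains all the algebraic geometry that we need. Its bounds do not depend on the Picard number of $S$.

\begin{theorem}\label{thm:dichotomy}
Let $\cD_1,\ldots,\cD_J$ be families on a smooth simply connected projective surface $S$, each of volume at most $R$, where
$R\geq 1$.
\begin{enumerate}
\item If $p_g\geq 12R^{3/4}$, then all but at most $34p_g+(64+J)R^{3/4}$ of the curves of $\cD_1\cup\ldots\cup\cD_J$ have
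the same genus.
\item If $p_g<12R^{3/4}$, then in each family all but at most $806R^{3/4}$ of the curves have the same genus.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $d=R^{1/4}$.

(1) We apply Lemma \ref{lem:model} with $\alpha=0$. Then $Y$ is the minimal model of $S$, which is the same for all the
families, and $H=K_Y$. By Lemma \ref{lem:model}(1), at most $R/d=d^3$ curves of each family have an image of $H$-degree larger
than $d$. Let $\cA$ consist of the images of the other curves.

As $p_g\geq 2$, the surface $Y$ is either properly elliptic or of general type. In the first case, the canonical bundle
formula shows that $K_Y$ is numerically equivalent to $cF$, where $F$ is a fiber and $c\geq p_g-1>d$. So the curves of $\cA$
lie in fibers, and all of them have genus $1$. In the second case, Noether's inequality gives $K_Y^2\geq 2p_g-4\geq 20d^3$.
By Noether's formula,
$$
 e(Y)=12(1+p_g)-K_Y^2\leq 10p_g+16,\qquad \rho(Y)\leq e(Y)-2-2p_g\leq 8p_g+14 .
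$$
By Proposition \ref{prop:count}, all but at most $34p_g+60+4d$ curves of $\cA$ have the same geometric genus. This proves (1).

(2) Fix one family $\{D_1,\ldots,D_s\}$, with sum $D$. We may assume that $s\geq 4d^3$. Consider the continuous function
$v(\alpha)=\vol(K_S+\alpha D)$.

Suppose first that $v(\frac12)<20d^3$. As $s\geq 4$, the divisor
$$
 3(K_S+\tfrac12D)-(K_S+D)=2(K_S+\tfrac14D)
$$
is $\QQ$-effective. Hence $v(1)\leq 9v(\frac12)<180d^3$. We apply Lemma \ref{lem:model}(2) with $\alpha=1$, and get
$H\cdot A\leq\frac43v(1)<240d^3$. On the other hand, $H\cdot A_i\geq 2g(D_i)-2$ by (\ref{eqn:adj}). So all but at most
$120d^3$ of the curves have genus $1$.

Suppose now that $v(\frac12)\geq 20d^3$. Let $\alpha\in[0,\frac12]$ be the smallest number with $v(\alpha)\geq 20d^3$, and
take the model of Lemma \ref{lem:model} for this $\alpha$. Then $H^2\geq 20d^3$, with equality if $\alpha>0$. By Lemma
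\ref{lem:model}(1), $H\cdot A\leq 2d^4$. So at most $2d^3$ curves have $H\cdot A_i>d$, and the others satisfy
(\ref{eqn:small}) by Lemma \ref{lem:model}(3).

It remains to bound $e(Y)$. Lemma \ref{lem:model}(3) gives $A^2\geq\sum A_i^2\geq-2H\cdot A$. Hence
$$
 K_Y^2=(H-\alpha A)^2\geq H^2-2\alpha H\cdot A-2\alpha^2H\cdot A\geq H^2-3\alpha H\cdot A .
$$
If $\alpha>0$, then Lemma \ref{lem:model}(2) gives $\alpha H\cdot A\leq H^2+\frac1sH\cdot A\leq 21d^3$. So
$K_Y^2\geq-43d^3$, and this also holds if $\alpha=0$. By Noether's formula,
$$
 e(Y)=12(1+p_g)-K_Y^2\leq 156d^3+43d^3<200d^3 .
$$
We apply Proposition \ref{prop:count}, with $\rho(Y)\leq e(Y)-2$. The number of exceptions is at most
$4e(Y)+4d+2d^3\leq 806d^3$.
\end{proof}

\section{Proof of the non-Sasakian property}\label{sec:proof}

We keep the notation of Section \ref{sec:volume}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $t(p)\leq 1$, then $\delta(p)=0$ and there is nothing to prove. Otherwise, Proposition \ref{prop:volume} allows us to apply
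Theorem \ref{thm:dichotomy} to the single family $\cD_p$, with $R=3r_p$. As $806\cdot 3^{3/4}<2000$, there is some $g$ such that
at most $34p_g+2000r_p^{3/4}$ curves of $\cD_p$ have genus different from $g$.

The $s$ curves of $\cD_p$ are distributed in $t(p)$ blocks, so at most $s-t(p)$ blocks have more than one curve. If the block
of $p^i$ consists of one curve of genus $g$, then $c(p^i)=2g$. Using (\ref{eqn:pg}),
\begin{align*}
 \delta(p)&\leq s-t(p)+17(k+1-s)+2000r_p^{3/4}\\
 &\leq 17\big(k+1-t(p)\big)+2000r_p^{3/4}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
In (1) we have $\bt=2n$, so Theorem \ref{thm:A} applies. Also $\delta(p)=n$ and $r_p\leq 8.02\,n$. For $n\geq 10^{17}$, the
right hand side in Theorem \ref{thm:B} is at most $0.34\,n+17+10^4n^{3/4}<n$.

In (2), for each of the two values of $i(M)$, the manifolds correspond to the sequences
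$(c(p),\ldots,c(p^k))\in\{0,2,\ldots,2G\}^k$. By the law of large numbers, outside a proportion of sequences which tends to
zero, each value occurs $\frac{k}{G+1}+o(k)$ times. For these sequences,
$$
 k-t(p)=\frac{k}{G+1}+o(k),\qquad \delta(p)=\frac{(G-1)k}{G+1}+o(k),\qquad r_p=O(k).
$$
For large $k$ the manifold is K-contact by Theorem \ref{thm:A}. As $G-1>17$, it is not Sasakian by Theorem \ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Write $t=2n$. Put $J=34\lambda+2$ and $h_j=(8\lambda)^j$, and take distinct odd primes $p_1,\ldots,p_J$. We define
$$
 T=\bigoplus_{j=1}^J\ \bigoplus_{i=1}^n\Big(\ZZ_{p_j^{2i-1}}^{2h_j}\oplus\ZZ_{p_j^{2i}}^{2h_j+2}\Big).
$$
Since $T$ has odd order, $i(M)\in\{0,\infty\}$. So the manifolds with $k\geq t+6$ are K-contact by Theorem \ref{thm:A}.

Suppose that one with $k+1\leq 2\lambda n$ is Sasakian. By Proposition \ref{prop:volume}, each family $\cD_{p_j}$ has at most
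$2\lambda n$ curves, and $p_g\leq\lambda n$. All the volumes are at most $R=Cn$, where $C$ depends only on $\lambda$. We take
$n$ so large that $(806+J)R^{3/4}<n/2$.

Call a block \emph{short} if it has at most $4\lambda$ curves. Fewer than $n/2$ blocks of $\cD_{p_j}$ are not short.
Therefore more than $n/2$ short blocks have total genus $h_j$, and more than $n/2$ have total genus $h_j+1$.

Assume that we are in case (2) of Theorem \ref{thm:dichotomy}. Then, for some $g$, fewer than $n/2$ curves of $\cD_{p_1}$ have
genus different from $g$. So there are short blocks of both kinds in which all curves have genus $g$. Hence $g$ divides $h_1$
and $h_1+1$, that is $g=1$. But then a short block has $h_1=8\lambda$ curves, a contradiction.

Assume that we are in case (1). Then, for some $g$, fewer than $34\lambda n+n/2$ curves of $\bigcup_j\cD_{p_j}$ have genus
different from $g$. Each short block of $\cD_{p_j}$ contains a curve whose genus lies in the interval
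$$
 I_j=\Big[\frac{h_j}{4\lambda},\,h_j+1\Big]=[2h_{j-1},\,h_j+1].
$$
So for each $j$ there are more than $n$ curves with genus in $I_j$. These intervals are disjoint, and at most one of them
contains $g$. This gives more than $(J-1)n=34\lambda n+n$ curves of genus different from $g$, again a contradiction.
\end{proof}

We end with a partial converse to Theorem \ref{thm:B}.

\begin{proposition}\label{prop:converse}
Let $M$ be a Smale-Barden manifold with $i(M)\in\{0,\infty\}$. Suppose that its torsion is a non-trivial $p$-group with all
$c(p^i)\leq 2G$. If $b_2(M)-t(p)\geq 12G(\delta(p)+1)$, then $M$ is Sasakian.
\end{proposition}

\begin{proof}
Write $\delta=\delta(p)$, and take $1\leq g\leq G$ such that exactly $\delta$ of the $c(p^i)$ differ from $0$ and $2g$. Write
their halves as $n_lg+h_l$, with $0\leq h_l<g$, for $1\leq l\leq\delta$. In $\CP^1\x\CP^1$ choose a nodal curve $C_l$ of
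bidegree $(2,g+1)$, formed by a smooth curve of bidegree $(2,h_l+1)$, which has genus $h_l$, and $g-h_l$ rulings.

Fix distinct points $u_1,\ldots,u_\delta\in\CP^1$. Let $f_0$ be a form of tridegree $(\delta+1,2,g+1)$ on $(\CP^1)^3$ which
restricts over each $u_l$ to an equation of $C_l$. Consider the surface
$$
 V=\Big\{f_0+f_1\prod_l(u-u_l)=0\Big\},
$$
where $f_1$ is a general form of tridegree $(1,2,g+1)$. It is smooth away from the fibers over the $u_l$ by Bertini's
theorem. It is smooth at the smooth points of the $C_l$, and also at their nodes, since $f_1$ is general. By the Lefschetz
theorem, $V$ is simply connected. A smooth surface of tridegree $(a,2,g+1)$ has Euler characteristic $a(8g+4)+4-4g$, so
$b_2(V)=4g+6+(8g+4)\delta$.

The smooth fibers of the first projection $V\to\CP^1$ have genus $g$. For each $i$ with $c(p^i)=2g$, we give multiplicity
$p^i$ to one smooth fiber. For the $l$-th remaining exponent $i$, we give multiplicity $p^i$ to $n_l$ smooth fibers and, if
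$h_l>0$, to the component of genus $h_l$ of $C_l$. Taking all the fibers distinct, we get $s\leq t(p)+(G-1)\delta$ disjoint
curves. We blow up a point on each of them. Then every meridian bounds a disc in an exceptional curve, so the orbifold
fundamental group is trivial. We have
$$
 b_2(V)+s\leq t(p)+4G+6+(9G+3)\delta\leq b_2(M)+1 .
$$
After blowing up more points away from the curves, we get a projective surface with $b_2=b_2(M)+1$ and Picard number at least
$s+1$. Lemma \ref{lem:realize} completes the proof.
\end{proof}

\begin{remark}
Our results do not decide which manifolds with $\bt-1\leq b_2\leq\bt+5$ are K-contact. At least for semi-regular
structures, Theorem \ref{thm:A} does not extend to all manifolds satisfying G-K, because for $b_2=0$ the numbers $c(p^i)/2$
have to be triangular \cite{MT}. Nor do we know whether there is a function $f$ such that $i(M)\in\{0,\infty\}$ and
$b_2\geq f(\bt)$ imply that $M$ is Sasakian. If there is one, Theorem \ref{thm:C} shows that $f(t)/t$ is unbounded.
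\end{remark}

\begin{thebibliography}{99}

\bibitem{ABBKP} A. Akhmedov, S. Baldridge, R. \.I. Baykur, P. Kirk, B. D. Park, \emph{Simply connected minimal symplectic
$4$-manifolds with signature less than $-1$}, J. Eur. Math. Soc. 12 (2010), 133--161; arXiv:0705.0778.

\bibitem{BK} S. Baldridge, P. Kirk, \emph{Constructions of small symplectic $4$-manifolds using Luttinger surgery},
J. Differential Geom. 82 (2009), 317--361.

\bibitem{B} D. Barden, \emph{Simply connected five-manifolds}, Ann. of Math. 82 (1965), 365--385.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact Complex Surfaces}, 2nd ed., Springer, 2004.

\bibitem{BPS} F. Bogomolov, A. Pirutka, A. Silberstein, \emph{Families of disjoint divisors on varieties}, arXiv:1504.05534.

\bibitem{BG} C. Boyer, K. Galicki, \emph{Sasakian Geometry}, Oxford University Press, 2008.

\bibitem{CMRV} A. Ca\~nas, V. Mu\~noz, J. Rojo, A. Viruel, \emph{A K-contact simply connected $5$-manifold with no
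semi-regular Sasakian structure}, arXiv:1911.08901.

\bibitem{FS} R. Fintushel, R. Stern, \emph{Symplectic surfaces in a fixed homology class}, arXiv:math/9902028.

\bibitem{Ge} H. Geiges, \emph{Contact structures on $1$-connected $5$-manifolds}, Mathematika 38 (1991), 303--311.

\bibitem{Go} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem{K} J. Koll\'ar, \emph{Circle actions on simply connected $5$-manifolds}, Topology 45 (2006), 643--671.

\bibitem{Ast} J. Koll\'ar et al., \emph{Flips and Abundance for Algebraic Threefolds}, Ast\'erisque 211, 1992.

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem{La} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Mi1} Y. Miyaoka, \emph{The orbibundle Miyaoka-Yau-Sakai inequality and an effective Bogomolov-McQuillan theorem},
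Publ. Res. Inst. Math. Sci. 44 (2008), 403--417.

\bibitem{Mi2} Y. Miyaoka, \emph{Counting lines and conics on a surface}, Publ. Res. Inst. Math. Sci. 45 (2009), 919--923.

\bibitem{Mu1} V. Mu\~noz, \emph{Gompf connected sum for orbifolds and K-contact Smale-Barden manifolds}, arXiv:2003.07319.

\bibitem{Mu2} V. Mu\~noz, \emph{A Smale-Barden manifold admitting K-contact but not Sasakian structure}, arXiv:2011.05783.

\bibitem{MR} V. Mu\~noz, J. Rojo, \emph{On the construction of K-contact non-Sasakian Smale-Barden manifolds},
arXiv:2606.05824.

\bibitem{MRT} V. Mu\~noz, J. Rojo, A. Tralle, \emph{Homology Smale-Barden manifolds with K-contact and Sasakian structures},
arXiv:1601.06136.

\bibitem{MT} V. Mu\~noz, A. Tralle, \emph{On the classification of Smale-Barden manifolds with Sasakian structures},
arXiv:2002.00457.

\bibitem{PPV} B. D. Park, M. Poddar, S. Vidussi, \emph{Homologous non-isotopic symplectic surfaces of higher genus},
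arXiv:math/0601748.

\bibitem{S} S. Smale, \emph{On the structure of $5$-manifolds}, Ann. of Math. 75 (1962), 38--46.

\bibitem{Z} O. Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch
curve}, Amer. J. Math. 51 (1929), 305--328.

\end{thebibliography}

\end{document}
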